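\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp Sobolev regularity on annuli]{Sharp Sobolev regularity for the least gradient problem on annuli and other non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev regularity of solutions to the planar least gradient problem on an annulus, with no admissibility conditions on the data. If the outer domain is uniformly convex and the hole is convex, a solution whose trace on the outer curve is in $W^{1,p}$, $p<2$, belongs to $W^{1,p}$. The estimate has an optimal constant which does not depend on the hole. For $p=2$ the gradient is in weak $L^2$, and smooth data can produce a solution outside $W^{1,2}$. With two or more holes, the critical exponent drops to $2p/(p+1)$. Finally, on an arbitrary $C^1$ domain we compute the best constant in the $W^{1,p}$ estimate from the lengths and angles of its chords.
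\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of solutions to the planar least gradient problem
\begin{equation}\label{LGP}
\min\bigg\{\int_\Omega |Du| \,:\, u\in BV(\Omega),\ Tu=g\bigg\},
\end{equation}
where $\Omega\subset\R^2$ is a bounded Lipschitz domain and $T$ is the trace operator. We ask how much of the Sobolev regularity of $g$ passes to $u$ when $\Omega$ is not convex. The model case is an annulus.

For strictly convex $\Omega$ and continuous $g$, existence and uniqueness were proved in \cite{SWZ}. On other domains \eqref{LGP} may have no solution, but the relaxed problem
\begin{equation}\label{relaxed}
\min\bigg\{\int_\Omega |Du|+\int_{\partial\Omega}|Tu-g|\dd\Hh \,:\, u\in BV(\Omega)\bigg\}
\end{equation}
has one for every $g\in L^1(\partial\Omega)$, see \cite{MRS}. In \cite{DS}, Dweik and Santambrogio used the link with the Beckmann problem found in \cite{GRS} to show that, on a uniformly convex domain,
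\begin{equation}\label{implication}
g\in W^{1,p}(\partial\Omega)\ \Rightarrow\ u\in W^{1,p}(\Omega)
\end{equation}
for $p\le 2$. They also showed that this fails on a disc for $p>2$. Their method was later applied to $SBV$ data on convex domains \cite{Gorny} and to the weighted problem \cite{DGw}.

In \cite{DG}, Dweik and G\'orny studied an annulus $\Omega=\Omega_+\setminus\overline{\Omega_-}$ with $\Omega_\pm$ strictly convex. They construct a solution under four conditions (H1)--(H4). These require that $g\in BV(\partial\Omega)$, that the two boundary curves split into paired arcs on which $g$ is monotone with matching variation, that paired arcs see each other, and that certain distances between the arcs satisfy strict inequalities. A fifth condition (H5) asks that all segments between paired arcs be uniformly transversal to the hole. Under (H1)--(H5), their regularity theorem \cite[Theorem 5.1 and Corollary 5.2]{DG} gives \eqref{implication} for $p\le2$ if $\Omega_+$ is uniformly convex, and for all $p$ if $g$ is constant on the unpaired outer arcs. Domains with more holes are left aside in \cite[Remark 6.6]{DG}. Existence on other domains which are not strictly convex was studied in \cite{RS,DRS}, but we know of no later improvement of the regularity theorem.

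Our main result removes all five conditions. Let $\Omega_+$ be uniformly convex with radius $R$ and let $\Omega_-$ be any convex hole. Write $g'$ for the derivative with respect to arclength. Theorem \ref{thm:annulus} states that \emph{every} solution satisfies
\begin{equation}\label{main}
\int_\Omega|\nabla u|^p\dd z\le\frac{2R}{2-p}\int_{\partial\Omega_+}|g'|^p\dd\Hh,\qquad 1\le p<2,
\end{equation}
and that a weak type estimate holds for $p=2$. Nothing is assumed about the trace on the hole. The result also covers every solution of \eqref{relaxed}, so it needs no solvability condition. The constant is optimal for $1<p<2$. The range is optimal too: on a round annulus there is a solution with $C^\infty$ trace which is not in $W^{1,2}$. For the data treated in \cite{DG} and a $C^1$ hole, we also show that (H5) is unnecessary for $p\ge 2$. These results are proved in Section \ref{sec:annuli}.

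In Section \ref{sec:general} we turn to other domains. Suppose first that $\Omega$ is bounded by convex $C^2$ curves of non-zero curvature. By Theorem \ref{thm:holes}, all solutions with $g\in W^{1,p}(\partial\Omega)$ lie in $W^{1,q}(\Omega)$ if and only if
$$\begin{cases} q\le p\ \text{ and }\ q<2, & \text{when there is one hole},\\[2pt]
q=1\ \text{ or }\ q<\dfrac{2p}{p+1}, & \text{when there are two or more holes}.\end{cases}$$
For an arbitrary $C^1$ domain and $1<p<\infty$, Theorem \ref{thm:constant} gives a formula for the best constant in the estimate $\int_\Omega|\nabla u|^p\le K\int_{\partial\Omega}|g'|^p$. For $p<2$ it is finite exactly when the length of every chord is at most a fixed multiple of $m^{p-1}$, where $m$ is the larger of the sines of the angles at its ends. For $p=2$ it is finite only on uniformly convex domains, which is a converse to the theorem of \cite{DS}. For $p>2$ it is never finite. For $3/2<p<2$, the annuli in \eqref{main} turn out to be the only non-convex $C^3$ domains with a finite constant.

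The underlying mechanism comes from \cite{DS}: the distance between neighbouring transport rays is an affine function along them, and for $p<2$ it is enough to control one end of each ray \cite[Proposition 3.2 and Remark 3.4]{DS}. The role of the angle at the hole was identified in \cite{DG}. In both papers the estimate is obtained by approximating an optimal transport plan, and this requires the rays to stay in $\overline\Omega$. We work instead with the level lines of a given solution. Section \ref{sec:prelim} shows that a level line which meets the boundary transversally does so at the correct boundary value. Section \ref{sec:pointwise} turns this into a pointwise bound for $\nabla u$ and shows that the bound is attained asymptotically along any transversal chord. Section \ref{sec:conclusions} contains two examples and describes what we leave open.

\section{Preliminaries}\label{sec:prelim}

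Throughout, $\Omega\subset\R^2$ is a bounded connected open set with Lipschitz boundary. We write $z=(z_1,z_2)$ for points, $e_1,e_2$ for the standard basis and $X^\perp$ for the counterclockwise rotation of $X$ by $\pi/2$. Standard facts on $BV$ functions can be found in \cite{AFP}.

\begin{definition}
An \emph{annulus} is a set $\Omega=\Omega_+\setminus\overline{\Omega_-}$, where $\Omega_-\Subset\Omega_+$ are bounded open convex sets. A convex set is \emph{uniformly convex with radius $R$} if each of its boundary points lies on the boundary of a closed disc of radius $R$ containing the set.
\end{definition}

By Blaschke's rolling theorem \cite[Section 3.2]{Schneider}, a closed convex curve bounds such a set if its tangent turns by at least $\sigma/R$ along every arc of length $\sigma$.

\begin{definition}
A \emph{chord} is an open segment $C=(x,y)\subset\Omega$ with $x,y\in\partial\Omega$. Its length is denoted by $\ell$. The sines of the angles between $C$ and the tangents to $\partial\Omega$ at $x$ and $y$, when these tangents exist, are denoted by $a$ and $b$.
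\end{definition}

\subsection{Least gradient functions}

We call $u\in BV(\Omega)$ a \emph{least gradient function} if $|Du|(\Omega)\le|D(u+v)|(\Omega)$ for all compactly supported $v\in BV(\Omega)$. The inequality then holds for all $v$ with zero trace \cite[Theorem 2.2]{SZ}. Thus the solutions of \eqref{LGP} are the least gradient functions with trace $g$. Solutions of \eqref{relaxed} are least gradient functions as well.

Let $E_t=\{u>t\}$. We consider only those $t$ for which $E_t$ has finite perimeter in $\Omega$; this excludes a null set. The following result is classical.

\begin{theorem}[{\cite[Theorem 1]{BGG}, \cite[Chapter 10]{Giusti}}]\label{thm:structure}
If $u$ is a least gradient function, so is $\chi_{E_t}$. The support $\Sigma_t$ of $|D\chi_{E_t}|$ is a union of pairwise disjoint chords, locally finite in $\Omega$, and $|D\chi_{E_t}|$ is the restriction of $\Hh$ to $\Sigma_t$. In a small disc centred at a point of $\Sigma_t$, the set $E_t$ is a half-disc up to a null set.
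\end{theorem}

We call the components of $\Sigma_t$ the \emph{chords of level $t$}. They have the following properties.
\begin{itemize}
\item[(P1)] Two chords of arbitrary levels are equal or disjoint, because the sets $E_t$ are nested.
\item[(P2)] $\Hh(\Sigma_t\cap B_r)\le2\pi r$ for every disc $B_r\Subset\Omega$, by comparison with $E_t\cup B_r$.
\item[(P3)] The trace of $\chi_{E_t}$ is $1$ a.e.\ on $\{Tu>t\}$ and $0$ a.e.\ on $\{Tu<t\}$.
\item[(P4)] $\int_\Omega F\dd|Du|=\int_\R\int_{\Sigma_t}F\dd\Hh\dd t$ for Borel $F\ge0$, by the coarea formula.
\end{itemize}

Our examples rely on the usual calibration argument, which is the easy direction of the characterisation in \cite{MRS}.

\begin{lemma}\label{lem:calibration}
Let $u\in BV(\Omega)$. Let $X$ be a Borel vector field on $\Omega$ with $|X|\le1$ which is locally the gradient of a Lipschitz function and is continuous at $|D^su|$-a.e.\ point. If $Du=X^\perp|Du|$, then $u$ is a least gradient function.
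\end{lemma}

\begin{proof}
Let $v\in BV(\Omega)$ have compact support in an open set $U\Subset\Omega$. The mollified fields $X_\delta^\perp$ are divergence free in $U$ and converge to $X^\perp$ at $|Du|$-a.e.\ point. Hence
$$|D(u+v)|(U)\ge\int_UX_\delta^\perp\cdot D(u+v)=\int_UX_\delta^\perp\cdot Du\longrightarrow|Du|(U).\qedhere$$
\end{proof}

For $h>0$, we fix a smooth non-decreasing function $\psi_h$ equal to $0$ on $(-\infty,-h]$ and to $1$ on $[-h/2,\infty)$.

\subsection{Ends of level chords}

A point $x\in\partial\Omega$ is a \emph{convex point} if $\Omega\cap B_r(x)$ is convex for some $r>0$. It is a \emph{$C^1$ point} if $\partial\Omega$ is of class $C^1$ near $x$. Until Corollary \ref{cor:integral} we make the following assumption.
\begin{itemize}
\item[(S)] $u$ is a least gradient function with trace $g$. The set $\Gamma$ is a union of components of $\partial\Omega$, each of its points is a convex point or a $C^1$ point, and $g|_\Gamma\in W^{1,1}(\Gamma)$.
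\end{itemize}
On $\Gamma$ we use the continuous representative of $g$. An end $x$ of a chord is \emph{transversal} if $x\in\Gamma$ and either $x$ is a convex point, or $x$ is a $C^1$ point at which the chord is not tangent to $\partial\Omega$. Let $n$ be the inner unit normal to a supporting or tangent line at such an end, and let $\xi$ be the unit vector pointing from $x$ along the chord. Then
\begin{equation}\label{normal}
n\cdot\xi>0,\qquad n\cdot(z-x)\ge-o(|z-x|)\quad\text{as }\Omega\ni z\to x.
\end{equation}

A level chord can touch a hole tangentially at a point where $g$ has a different value. The next lemma shows that this does not happen at transversal ends.

\begin{lemma}\label{lem:ends}
Let $x$ be a transversal end of a chord $C$ of level $t$. Then $g(x)=t$, and $x$ is not a transversal end of any other chord of level $t$.
\end{lemma}

\begin{proof}
1. Suppose that $g(x)\neq t$. By (P3), one of the least gradient functions $\chi_{E_t}$ and $1-\chi_{E_t}$ has zero trace near $x$. Call it $\chi$. Take coordinates with $x=0$ and $n=e_2$, so that $|\xi_1|<1$, and fix $\delta\in(0,1)$. By \eqref{normal}, there is $\rho\in(0,\ell)$ such that $z_2\ge-\frac\delta2|z_1|$ in $\Omega\cap B_\rho$ and $T\chi=0$ on $\partial\Omega\cap B_\rho$. For $r<\rho/3$ let
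$$K=\{z\in\Omega\cap B_\rho \,:\, z_2+\delta|z_1|<\delta r\}.$$
On $K$ we have $|z_1|<2r$ and $|z_2|<r$. So $\Omega\cap\partial K$ lies on the broken line $\{z_2+\delta|z_1|=\delta r,\ |z_1|\le2r\}$, whose length is less than $6r$. Choose $r$ so that $\Hh(\Sigma_t\cap\partial K)=0$, and put $\mu=\int_{\Omega\cap\partial K}\chi\dd\Hh\le6r$.

The function $v=\chi\chi_K$ has zero trace. Comparing $\chi$ with $\chi-v$, and using the Gauss--Green identity $Dv(\Omega)=0$, we get
$$|D\chi|(K)\le\mu,\qquad e_2\cdot D\chi(K)=\frac{\mu}{\sqrt{1+\delta^2}}.$$
Write $D\chi=\nu|D\chi|$ and subtract:
$$\int_{\Sigma_t\cap K}(1-e_2\cdot\nu)\dd\Hh\le\frac{\mu\delta^2}2\le3r\delta^2.$$
The integrand is non-negative. It is at least $1-|\xi_1|$ on $C$, and $C\cap K$ has length at least $\delta r/2$. Hence $1-|\xi_1|\le6\delta$, which is false for small $\delta$.

2. Suppose that $x$ is a transversal end of two chords of level $t$. A small closed triangle $\Delta$ with vertex $x$ and two sides on these chords satisfies $\Delta\setminus\{x\}\subset\Omega$. A chord of level $t$ which meets the interior of $\Delta$ cannot cross these two sides, so it runs from $x$ through the third side. That side is compact in $\Omega$, so there are only finitely many such chords. Passing to two consecutive ones, we may assume that $\chi_{E_t}$ is constant in $\Delta$. Changing its value in $\Delta$ preserves the trace, removes two sides of $\Delta$ from the boundary of $E_t$, and adds at most the third. This contradicts minimality.
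\end{proof}

We also use the area formula for absolutely continuous functions of one variable: for Borel $F\geq 0$,
\begin{equation}\label{area}
\int_\R\ \sum_{x\in\Gamma,\ g(x)=t}F(x)\dd t=\int_\Gamma F\,|g'|\dd\Hh.
\end{equation}
Let $Z$ be the set of points of $\Gamma$ at which $\partial\Omega$ has no tangent, or $g'$ does not exist, or $g'=0$. By \eqref{area}, $g(Z)$ is a null set.

\section{On the relation between the gradient and the boundary data}\label{sec:pointwise}

Let $C=(x,y)$ be a chord of level $t\notin g(Z)$. By Lemma \ref{lem:ends}, its transversal ends lie outside $Z$. We set
$$j_0=\begin{cases}a/|g'(x)|&\text{if $x$ is transversal},\\0&\text{otherwise},\end{cases}\qquad
j_1=\begin{cases}b/|g'(y)|&\text{if $y$ is transversal},\\0&\text{otherwise}.\end{cases}$$
At a transversal end, this number is the rate at which the level chords move sideways as $t$ varies. Below, $\osc$ denotes the essential oscillation.

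\begin{proposition}\label{prop:pointwise}
Assume (S). Let $C=(x,y)$ be a chord of level $t\notin g(Z)$ with at least one transversal end, and let $w=(1-s)x+sy$ with $0<s<1$. Then
$$\limsup_{r\to0}\frac1{2r}\osc_{B_r(w)}u\le\frac1{(1-s)j_0+sj_1}.$$
\end{proposition}

\begin{proof}
1. Take coordinates with $x=0$, $y=(\ell,0)$ and $w=(\zeta,0)$. Put $d=\min\{\zeta,\ell-\zeta\}$ and $M=4/d$, and fix $\eta\in(0,d/2)$. Let $r<d/4$ be so small that the rectangle $Q=[\eta,\ell-\eta]\times[-r,r]$ lies in $\Omega$. Let $C'$ be a chord of some level $t'$ which meets $B_r(w)$, and let $L'$ be its line. All error terms below are uniform in $C'$.

The segment $L'\cap Q$ is contained in $C'$. By (P1), either $C'=C$ or $L'$ misses $[\eta,\ell-\eta]\times\{0\}$. In both cases $L'$ is the graph of an affine function $\lambda$ which does not change sign on $[\eta,\ell-\eta]$, say $\lambda\ge0$ there. We have $\lambda<r$ at some point within $r$ of $\zeta$, and this point is at distance at least $d/4$ from $\eta$ and $\ell-\eta$. So $|\lambda'|\le Mr$. It follows that $\lambda(\zeta)\le r+Mr^2$ and that $\lambda(0),\lambda(\ell)\ge-M\eta r$. Therefore
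\begin{equation}\label{affine}
(1-s)|\lambda(0)|+s|\lambda(\ell)|\le\lambda(\zeta)+2M\eta r\le(1+2M\eta)r+Mr^2.
\end{equation}

2. We claim that
\begin{equation}\label{endbound}
j_0|t'-t|\le|\lambda(0)|+o(r).
\end{equation}
We may assume that $x$ is transversal. Near $x$ we have $\Omega=\{z_1>f(z_2)\}$, where $f$ is convex or $C^1$, $f(0)=0$, $f$ is differentiable at $0$, and $1+f'(0)^2=a^{-2}$. Since $\lambda=O(r)$ on bounded sets and compact parts of $C$ lie in $\Omega$, for small $r$ the chord $C'$ has an end $x'=(f(\sigma),\sigma)$ on this graph. From $\sigma=\lambda(f(\sigma))$ we get $\sigma=\lambda(0)+O(r^2)$. The end $x'$ is transversal: either it is a convex point, or this follows from the continuity of $f'$. So $t'=g(x')$ by Lemma \ref{lem:ends}. The arc from $x$ to $x'$ has length $|\sigma|/a+o(r)$, and $g$ is differentiable at $x$. This proves \eqref{endbound}. In the same way, $j_1|t'-t|\le|\lambda(\ell)|+o(r)$.

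3. Together with \eqref{affine}, these inequalities give
$$\big((1-s)j_0+sj_1\big)|t'-t|\le(1+2M\eta)r+o(r).$$
For a.e.\ $t'$ between the essential infimum and the essential supremum of $u$ on $B_r(w)$, the set $\Sigma_{t'}$ meets $B_r(w)$, so the bound applies. We conclude by letting $r\to0$ and then $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor:integral}
Assume (S), and suppose that for a.e.\ $t$ every chord of level $t$ has a transversal end. Then $u\in W^{1,1}(\Omega)$. For a.e.\ $t$ and every chord $C=(x,y)$ of level $t$,
\begin{equation}\label{gradient}
\big|\nabla u\big((1-s)x+sy\big)\big|\le\frac1{(1-s)j_0+sj_1}\qquad\text{for a.e.\ }s\in(0,1).
\end{equation}
Moreover, let $\Phi,F\ge0$ be Borel functions. Suppose that, for a.e.\ $t$ and every chord $C$ of level $t$, the integral $\int_C\Phi(|\nabla u|)\dd\Hh$ is at most the sum of the values of $F$ at the transversal ends of $C$. Then
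\begin{equation}\label{integral}
\int_\Omega|\nabla u|\,\Phi(|\nabla u|)\dd z\le\int_\Gamma F\,|g'|\dd\Hh.
\end{equation}
\end{corollary}

\begin{proof}
By (P2) and (P4), $|Du|(B_r(w))\le2\pi r\osc_{B_r(w)}u$. By Proposition \ref{prop:pointwise}, the Borel set of points $w$ where $r^{-2}|Du|(B_r(w))\to\infty$ misses $\Sigma_t$ for a.e.\ $t$. By (P4) it is $|Du|$-negligible. The singular part of $Du$ is concentrated on this set, so $u\in W^{1,1}(\Omega)$.

At a point $w$ of approximate differentiability, the blow-ups of $u$ converge in $L^1$ to a linear function. Hence $2|\nabla u(w)|\le\liminf_{r\to0}r^{-1}\osc_{B_r(w)}u$. The remaining points form a $|Du|$-negligible set, so (P4) and Proposition \ref{prop:pointwise} give \eqref{gradient}.

Finally, by Lemma \ref{lem:ends}, the transversal ends of the chords of level $t$ are distinct points of $\Gamma\cap\{g=t\}$. So \eqref{integral} follows from (P4) and \eqref{area}.
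\end{proof}

If $x$ is transversal and $1\le q<2$, we may drop $j_1$ in \eqref{gradient} and integrate. This gives
\begin{equation}\label{oneend}
\int_C|\nabla u|^{q-1}\dd\Hh\le\frac{\ell\,a^{1-q}}{2-q}\,|g'(x)|^{q-1}.
\end{equation}

We now show that \eqref{gradient} is asymptotically attained, whatever the topology of $\Omega$.

\begin{proposition}\label{prop:strip}
Let $1<p<\infty$. Let $C=(x,y)$ be a chord whose ends are $C^1$ points with $a,b>0$, and let $j_0,j_1$ be any positive numbers. There are Lipschitz least gradient functions $u_\varepsilon$, with traces $g_\varepsilon$, such that as $\varepsilon\to0$
$$\varepsilon^{p-1}\int_\Omega|\nabla u_\varepsilon|^p\dd z\to\ell\int_0^1\big((1-s)j_0+sj_1\big)^{1-p}\dd s$$
and, as measures on $\partial\Omega$,
$$\varepsilon^{p-1}|g_\varepsilon'|^p\,\Hh\rightharpoonup(a/j_0)^{p-1}\delta_x+(b/j_1)^{p-1}\delta_y.$$
\end{proposition}

\begin{proof}
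We may assume that $j_0\le j_1$, $x=0$ and $y=(\ell,0)$. Put $j(\zeta)=j_0+(j_1-j_0)\zeta/\ell$. For small $h$, the component of $\Omega\cap\{|z_2|<h\}$ containing $C$ has the form
$$W=\{f_0(z_2)<z_1<f_1(z_2),\ |z_2|<h\}$$
with $f_0,f_1$ of class $C^1$, and $j(z_1)>0$ on $\overline W$. Fix such an $h$ and define
$$u_\varepsilon(z)=\begin{cases}\min\Big\{1,\dfrac{(z_2)_+}{\varepsilon j(z_1)}\Big\}&\text{in }W,\\[6pt]\psi_h(z_2)&\text{in }\Omega\setminus W.\end{cases}$$
For small $\varepsilon$ the two formulas agree on $\Omega\cap\partial W\subset\{|z_2|=h\}$, so $u_\varepsilon$ is Lipschitz. Its gradient vanishes a.e.\ outside $\{z_2<-h/2\}$ and the thin strip $S=\{z\in W:0<z_2<\varepsilon j(z_1)\}$.

If $j_0=j_1$, Lemma \ref{lem:calibration} applies with $X=e_1$. Otherwise the lines $z_2=\tau j(z_1)$, $0\le\tau\le\varepsilon$, pass through one point $P$ to the left of $W$. Let $\xi_\tau$ be their unit directions, pointing to the right, and put
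$$\phi(z)=\max_{0\le\tau\le\varepsilon}\xi_\tau\cdot(z-P).$$
This function is $1$-Lipschitz and equals $|z-P|$ in $S$. On $\Omega\cap\{z_2<-h/2\}$ the maximum is attained at $\tau=0$ if $\varepsilon$ is small, so $\nabla\phi=e_1$ there. Thus Lemma \ref{lem:calibration} applies with $X=\nabla\phi$.

Outside $\overline S$, both $|\nabla u_\varepsilon|$ and $|g_\varepsilon'|$ are at most $\|\psi_h'\|_\infty$. In $S$ we have $|\nabla u_\varepsilon|=(1+o(1))/(\varepsilon j(z_1))$, and the vertical thickness of $S$ is $\varepsilon j(z_1)$. This gives the first limit. The boundary arc of $S$ at $x$ has length $(1+o(1))\varepsilon j_0/a$, and on it $|g_\varepsilon'|=(1+o(1))a/(\varepsilon j_0)$. The same holds at $y$ with $b$ and $j_1$. This gives the second limit.
\end{proof}

\section{$W^{1,p}$ regularity on annuli}\label{sec:annuli}

No chord of an annulus has both ends on the hole. This lets us estimate the gradient from the outer curve alone.

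\begin{theorem}\label{thm:annulus}
Let $\Omega$ be an annulus with $\Omega_+$ uniformly convex with radius $R$. Let $u$ be any least gradient function in $\Omega$, and suppose that its trace $g$ satisfies $g|_{\partial\Omega_+}\in W^{1,p}(\partial\Omega_+)$.
\begin{enumerate}
\item If $1\le p<2$, then $u\in W^{1,p}(\Omega)$ and
$$\int_\Omega|\nabla u|^p\dd z\le\frac{2R}{2-p}\int_{\partial\Omega_+}|g'|^p\dd\Hh.$$
\item If $p=2$, then for every $\lambda>0$
$$\lambda^2\,\big|\{|\nabla u|>\lambda\}\big|\le2R\int_{\partial\Omega_+}|g'|^2\dd\Hh.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Assumption (S) holds with $\Gamma=\partial\Omega_+$. Since $\Omega_-$ is convex, every chord $C$ has an end $x\in\partial\Omega_+$, and this end is transversal. So Corollary \ref{cor:integral} applies. For a.e.\ level there is a tangent at $x$. The other end of $C$ lies in a disc of radius $R$ tangent to $\partial\Omega_+$ at $x$, so
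\begin{equation}\label{uc}
\ell\le2Ra.
\end{equation}
For $p<2$ this gives $\ell a^{1-p}\le2R$. By \eqref{oneend}, we can use \eqref{integral} with $\Phi(\rho)=\rho^{p-1}$ and $F=\frac{2R}{2-p}|g'|^{p-1}$. Since $BV(\Omega)\subset L^2(\Omega)$, this proves (1).

By \eqref{gradient} and \eqref{uc}, the part of $C$ where $|\nabla u|>\lambda$ has length at most $2R|g'(x)|/\lambda$. We use \eqref{integral} with $\Phi=\chi_{(\lambda,\infty)}$ and get
$$\lambda\,\big|\{|\nabla u|>\lambda\}\big|\le\int_{\{|\nabla u|>\lambda\}}|\nabla u|\dd z\le\frac{2R}\lambda\int_{\partial\Omega_+}|g'|^2\dd\Hh.\qedhere$$
\end{proof}

A standard barrier argument extends the theorem to the relaxed problem.

\begin{corollary}
Let $\Omega$ be as in Theorem \ref{thm:annulus}, and let $g\in L^1(\partial\Omega)$ satisfy $g|_{\partial\Omega_+}\in W^{1,p}(\partial\Omega_+)$ with $1\le p\le2$. Then every solution $u$ of \eqref{relaxed} has $Tu=g$ on $\partial\Omega_+$ and satisfies the conclusions of Theorem \ref{thm:annulus}.
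\end{corollary}

\begin{proof}
Only the boundary condition needs proof. Fix $x\in\partial\Omega_+$ and $M>g(x)$, and let $n$ be the inner normal to a supporting line at $x$. The caps $K=\{z\in\Omega_+:n\cdot(z-x)<r\}$ shrink to $x$ as $r\to0$. Choose $r$ so that $\overline K$ misses $\overline{\Omega_-}$, $g<M$ on the arc $A=\partial K\cap\partial\Omega$, and the base $B=\Omega\cap\partial K$ is $|Du|$-negligible. Put $v=(u-M)_+$ and let $\nu$ be the outer normal. Comparison of $u$ with $u-v\chi_K$, followed by the Gauss--Green formula for the constant field $n$, gives
$$|Dv|(K)+\int_ATv\dd\Hh\le\int_Bv\dd\Hh\le|Dv|(K)-\int_ATv\;n\cdot\nu\dd\Hh.$$
By strict convexity, $n\cdot\nu>-1$ a.e.\ on $A$. Hence $Tv=0$ on $A$, that is, $Tu\le M$ near $x$. The bound from below is symmetric. Since $x$ and $M$ are arbitrary, $Tu=g$ a.e.\ on $\partial\Omega_+$.
\end{proof}

Neither the constant nor the range of exponents in Theorem \ref{thm:annulus}(1) can be improved.

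\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For $1<p<2$, the constant $2R/(2-p)$ is the smallest one valid for all holes in the disc $\Omega_+=B_R$.
\item Let $\Omega$ be an annulus such that $\partial\Omega_-$ is $C^2$ with non-zero curvature. There is a least gradient function $u\notin W^{1,2}(\Omega)$ whose trace is Lipschitz on all of $\partial\Omega$. If $\partial\Omega$ is $C^\infty$, so is the trace.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let the hole be the disc of radius $\delta$ centred at $(R-2\delta,0)$. Apply Proposition \ref{prop:strip} to the chord from $x=(-R,0)$ to $y=(R-3\delta,0)$, with $j_0=1$. Any valid constant is at least $(2R-3\delta)\int_0^1(1-s+sj_1)^{1-p}\dd s$. Now let $j_1\to0$ and $\delta\to0$.

(2) We use level lines tangent to the hole. Take coordinates with $0\in\partial\Omega_-$ and $\Omega_-\subset\{z_2<0\}$. Let $c$ be the clockwise arclength parametrisation of $\partial\Omega_-$ with $c(0)=0$. Then $c'(0)=e_1$ and $c''=-\kappa(c')^\perp$ with $\kappa>0$. The formula $z=c(\sigma)+rc'(\sigma)$, $r>0$, defines $C^1$ coordinates outside the hole. The area element is $\kappa r\dd r\dd\sigma$, and
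$$\nabla\sigma=-\frac{c'(\sigma)^\perp}{\kappa r},\qquad\nabla(\sigma+r)=c'(\sigma).$$

For small $h$, the set $\Omega\cap\{-h<z_2<0\}$ has two components. Let $W$ be the one to the right of the hole. Put $S=\Omega\cap\{0<\sigma<\sigma_0\}$, and let $\Lambda$ be the line through $(0,-h/2)$ with direction $e_1+c'(\sigma_0)$. We take $\sigma_0$ so small that $S\subset W\cap\{z_2>-h/4\}$ and $\Lambda\cap\Omega_+\subset\{-3h/4<z_2<-h/4\}$. Let $\omega$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ near $\sigma_0$. Define
$$u=\begin{cases}\omega(\sigma)&\text{in }S,\\0&\text{in }W\setminus S,\\\psi_h(z_2)&\text{in }\Omega\setminus W,\end{cases}\qquad
X=\begin{cases}c'(\sigma)&\text{in }S,\\c'(\sigma_0)&\text{in the part of $W\setminus S$ above }\Lambda,\\e_1&\text{elsewhere}.\end{cases}$$
The field $X$ is a gradient in each piece. It is continuous across the two straight sides of $S$, and its tangential component is continuous across $\Lambda$. So it is locally a gradient in $\Omega$. Also $u\in W^{1,1}(\Omega)\cap C(\overline\Omega)$ and $\nabla u=|\nabla u|X^\perp$. By Lemma \ref{lem:calibration}, $u$ is a least gradient function.

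On the inner arc of $S$ the trace is $\omega$ as a function of arclength. Away from this arc, $u$ is $C^1$, and it is $C^\infty$ if $c$ is. So the trace has the stated regularity. However,
$$\int_S|\nabla u|^2\dd z\ge\int_0^{\sigma_0}\int_0^{\dist(\Omega_-,\partial\Omega_+)}\frac{\omega'(\sigma)^2}{\kappa(\sigma)\,r}\dd r\dd\sigma=\infty.\qedhere$$
\end{proof}

Thus some condition on the data is needed for $p\ge2$. We show that visibility is enough, because it forces the transversality assumed in (H5) along the chords that actually occur.

\begin{theorem}\label{thm:visibility}
Let $\Omega$ be an annulus with $\Omega_-$ strictly convex and of class $C^1$. Let $u$ be a least gradient function with trace $g\in W^{1,p}(\partial\Omega)$, where $1\le p\le\infty$. Suppose that there are finitely many pairs of closed arcs $I_i^\pm\subset\partial\Omega_\pm$ with the following properties.
\begin{itemize}
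\item[(V1)] $[x,y]\subset\overline\Omega$ for all $x\in I_i^-$ and $y\in I_i^+$.
\item[(V2)] In the counterclockwise direction, $g$ is non-decreasing on both $I_i^\pm$ or non-increasing on both.
\item[(V3)] For a.e.\ $t$, each chord of level $t$ with an end on the hole joins $I_i^-$ to $I_i^+$ for some $i$.
\end{itemize}
If for a.e.\ $t$ no chord of level $t$ has both ends on $\partial\Omega_+$, then $u\in W^{1,p}(\Omega)$. Otherwise the same holds provided that $p\le2$ and $\Omega_+$ is uniformly convex.
\end{theorem}

\begin{proof}
Assumption (S) holds with $\Gamma=\partial\Omega$. Fix $i$ and drop it from the notation. We may assume that chords from $I^-$ to $I^+$ occur for a non-negligible set of levels.

Suppose that a segment $[x,y]$ with $x\in I^-$ and $y\in I^+$ is tangent to the hole at $x$. Up to a rigid motion and a reflection, $x=0$, $\Omega_-\subset\{z_2<0\}$ and $y=(\ell,0)$. The points of $\partial\Omega_-$ just to the left of $x$ do not see $y$, and the points of $\partial\Omega_+$ just below $y$ do not see $x$. By (V1), $x$ is the last point of $I^-$ and $y$ is the first point of $I^+$ in the counterclockwise order. In the reflected case, first and last are exchanged. So there are at most two tangent segments. By (V2), for each of them one end maximises $g$ on its arc and the other end minimises $g$ on its arc.

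By Lemma \ref{lem:ends} at the outer end, a tangent segment is a chord of at most one level. Every other chord of level $t$ from $I^-$ to $I^+$ has $g=t$ at both ends. Hence $g(I^-)\cap g(I^+)$ has more than one point, and so $g(x)\ne g(y)$ for the tangent segments. It follows that the sine $a$ at the inner end is positive on the compact set
$$\{(x,y)\in I^-\times I^+:g(x)=g(y)\}.$$
It is continuous, so it is bounded below there. At the outer end, $b\ge\dist(\Omega_-,\partial\Omega_+)/\diam\Omega$.

Thus there is $a_0>0$ such that, for a.e.\ level, \eqref{gradient} gives
$$|\nabla u|\le a_0^{-1}\max\{|g'(x)|,|g'(y)|\}$$
on all chords with an end on the hole. The first assertion follows from \eqref{integral} if $p<\infty$, and from (P4) if $p=\infty$. On a chord with both ends on a uniformly convex $\partial\Omega_+$, \eqref{uc} holds at both ends. For $p\le2$ we get $\int_C|\nabla u|^{p-1}\dd\Hh\le2R\max\{|g'(x)|,|g'(y)|\}^{p-1}$, and \eqref{integral} gives the second assertion.
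\end{proof}

\begin{remark}
Let $u$ be the solution constructed in \cite{DG} from $W^{1,p}$ data satisfying (H1)--(H4) with finitely many arcs, and let the hole be $C^1$. We take for $I_i^\pm$ the closures of the paired arcs. Then (V1) and (V2) are part of (H3) and (H2).

The measure $|Du|$ is concentrated on transport rays, which are orthogonal to $Du$. So for a.e.\ $t$ each chord of level $t$ lies in a ray. By \cite[Lemma 4.2]{DG}, each ray joins two paired arcs or two points of an unpaired outer arc. Rays of the second kind which touch the hole cut off disjoint caps from $\Omega_+$, so there are at most countably many. By Lemma \ref{lem:ends} they carry at most countably many levels. This gives (V3). If $g$ is constant on the unpaired outer arcs, rays of the second kind carry no mass. Hence both conclusions of \cite[Corollary 5.2]{DG} hold without (H5).
\end{remark}

\section{$W^{1,p}$ regularity on general domains}\label{sec:general}

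\subsection{Domains with several holes}

With two holes, a chord can be tangent to the boundary at both ends. This causes a loss of integrability.

\begin{theorem}\label{thm:holes}
Let $\Omega=\Omega_0\setminus\bigcup_{i=1}^k\overline{\Omega_i}$, where $\Omega_0,\dots,\Omega_k$ are bounded open convex sets with $C^2$ boundaries of non-zero curvature, and $\overline{\Omega_1},\dots,\overline{\Omega_k}$ are disjoint subsets of $\Omega_0$. Let $p,q\in[1,\infty]$. Every least gradient function with trace in $W^{1,p}(\partial\Omega)$ belongs to $W^{1,q}(\Omega)$ if and only if
\begin{enumerate}
\item $q\le p$ and $q<2$, in the case $k=1$;
\item $q=1$ or $q<2p/(p+1)$, in the case $k\ge2$.
\end{enumerate}
For $p=\infty$, the quotient $2p/(p+1)$ is read as $2$.
\end{theorem}

\begin{proof}
1. The condition $q\le p$ is always necessary. Indeed, let $q>p$ and take $u=\varphi(z_2)$, where $\varphi'\ge0$ belongs to $L^p\setminus L^q$ and has compact support in the range of $z_2$ on $\Omega$. By Lemma \ref{lem:calibration}, $u$ is a least gradient function. It is not in $W^{1,q}(\Omega)$, while $\int_{\partial\Omega}|g'|^p\dd\Hh\le(2k+2)\int_\R|\varphi'|^p$. Now (1) follows from Theorem \ref{thm:annulus} and Proposition \ref{prop:sharp}(2). From here on $k\ge2$ and $\Gamma=\partial\Omega$.

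2. For two distinct holes, with unit normal $\nu$, consider the $C^1$ map
$$\Psi(x,y)=\big(\nu(x)\cdot(y-x),\ \nu(y)\cdot(x-y)\big),\qquad(x,y)\in\partial\Omega_i\times\partial\Omega_j.$$
Its zeros correspond to common tangent lines. At a zero, its differential in arclength coordinates is diagonal, with entries $\pm\kappa(x)|x-y|$ and $\pm\kappa(y)|x-y|$, where $\kappa$ is the curvature. So the zeros are non-degenerate and finite in number. By compactness, $|\Psi|$ is at least a constant times the distance to the zero set. Let $\mathcal B$ be the finite set of all contact points of common tangents to two holes. For every chord $(x,y)$ with both ends on holes we obtain, with a fixed $c>0$,
\begin{equation}\label{bitangent}
\max\{a,b\}\ge c\,\max\{\dist(x,\mathcal B),\dist(y,\mathcal B)\}.
\end{equation}

3. Let $u$ be a least gradient function with trace $g\in W^{1,1}(\partial\Omega)$. A chord with no transversal end lies on one of the finitely many common tangents $L$. We claim that $L$ contains a chord of level $t$ only if $t$ belongs to the finite set $g(L\cap\partial\Omega)$.

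Suppose otherwise, and let $x$ be an end of such a chord. By Lemma \ref{lem:ends}, $x$ is not transversal, so $L$ is tangent to a hole at $x$. No chord has both ends on this hole, so chords passing near $x$ have length bounded below. Since $\Hh(\Sigma_t)<\infty$, only finitely many of them have level $t$. Thus a small disc $B$ around $x$ meets only those chords of level $t$ which end at $x$. By Lemma \ref{lem:ends}, these lie in $L$.

If there were only one, it would split $\Omega\cap B$ into two parts with different values of $\chi_{E_t}$, each bordering an arc of $\partial\Omega$. This contradicts (P3), since $g(x)\neq t$. So the chord of $L$ on the other side of $x$ also has level $t$. After finitely many such steps we reach $\partial\Omega_0$, where the end is transversal. This contradiction proves the claim.

4. By Step 3, Corollary \ref{cor:integral} applies and $u\in W^{1,1}(\Omega)$. Let $1<q<2p/(p+1)$. If a chord has an end on $\partial\Omega_0$, we use \eqref{oneend} at that end, together with \eqref{uc}. Otherwise we use \eqref{oneend} at the end with the larger sine, together with \eqref{bitangent}. Then \eqref{integral} gives
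$$\int_\Omega|\nabla u|^q\dd z\le M\int_{\partial\Omega}|g'|^q\dist(\cdot,\mathcal B)^{1-q}\dd\Hh,$$
where $M$ depends on $\Omega$ and $q$. By H\"older's inequality, the right-hand side is finite for $g'\in L^p$ if $(q-1)p/(p-q)<1$. This is the condition $q<2p/(p+1)$.

5. It remains to give a counterexample for $p>1$ and $q=2p/(p+1)$. Let $H\subset\Omega_0$ be the convex hull of the closed holes. Its boundary is connected and does not lie in one hole, so it contains a point outside all closed holes. This point is not extreme in $H$. Hence it lies on a chord $(x,y)\subset\partial H$ with both ends on holes.

Take coordinates with $x,y\in\{z_2=0\}$ and all holes in $\{z_2<0\}$. For small $h<1$, let $W$ be the component of $\Omega\cap\{-h<z_2<0\}$ below this chord. It is bounded by two horizontal segments and two arcs of holes, and on these arcs $|z_2'|\le M|z_2|^{1/2}$. Let $\varphi$ be absolutely continuous on $[-h,0]$, with
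$$\varphi(-h)=0,\qquad\varphi(0)=1,\qquad\varphi'(-\tau)=c\,(\tau|\log\tau|)^{-1/q}$$
for a normalising constant $c$. Put $u=\varphi(z_2)$ in $W$ and $u=\psi_h(z_2)$ in $\Omega\setminus W$. This function is continuous, and it is of least gradient by Lemma \ref{lem:calibration} with $X=e_1$. Since $\int_0^h(\tau|\log\tau|)^{-1}\dd\tau=\infty$, we have $u\notin W^{1,q}(\Omega)$.

The trace is continuous, and it is Lipschitz away from the two arcs. For $p<\infty$, the integral of $|g'|^p$ over the arcs is at most a constant times
$$\int_0^h\varphi'(-\tau)^p\,\tau^{(p-1)/2}\dd\tau=c^p\int_0^h\frac{\mathrm d\tau}{\tau|\log\tau|^{(p+1)/2}}<\infty.$$
For $p=\infty$, we have $|g'|\le Mc\,|\log\tau|^{-1/2}$ on the arcs, so $g$ is Lipschitz.
\end{proof}

\subsection{Arbitrary $C^1$ domains}

For $1<p<\infty$, let $K_p(\Omega)\in[0,\infty]$ be the infimum of the constants $K$ with the following property: every least gradient function $u$ with trace $g\in W^{1,p}(\partial\Omega)$ belongs to $W^{1,p}(\Omega)$ and satisfies
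$$\int_\Omega|\nabla u|^p\dd z\le K\int_{\partial\Omega}|g'|^p\dd\Hh.$$
For a chord $C$ of a $C^1$ domain, put
$$k_p(C)=\sup_{\alpha,\beta>0}\ \frac{\ell}{\alpha^{p-1}+\beta^{p-1}}\int_0^1\Big((1-s)\frac a\alpha+s\frac b\beta\Big)^{1-p}\dd s,$$
with $k_p(C)=\infty$ if $a=b=0$.

\begin{theorem}\label{thm:constant}
If $\Omega\subset\R^2$ is a bounded $C^1$ domain and $1<p<\infty$, then
$$K_p(\Omega)=\sup\{k_p(C):C\text{ is a chord of }\Omega\}.$$
\end{theorem}

\begin{proof}
Denote the supremum by $k$ and suppose first that it is finite. Then every chord has a transversal end, and Corollary \ref{cor:integral} applies with $\Gamma=\partial\Omega$. In the definition of $k_p(C)$ take $\alpha=|g'(x)|$ and $\beta=|g'(y)|$; if an end is tangent, let the corresponding parameter tend to $0$ instead. By \eqref{gradient}, $\int_C|\nabla u|^{p-1}\dd\Hh$ is at most the sum of $k|g'|^{p-1}$ over the transversal ends of $C$. So \eqref{integral} gives $K_p(\Omega)\le k$.

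Conversely, if $a,b>0$, Proposition \ref{prop:strip} with $j_0=a/\alpha$ and $j_1=b/\beta$ gives $k_p(C)\le K_p(\Omega)$. Now let $C=(x,y)$ be any chord. Choose points $x_m\to x$ and $y_m\to y$ outside $\overline\Omega$ such that the line through them is nowhere tangent to $\partial\Omega$. This is possible because, by Sard's theorem, almost every line of a given direction has this property. Compact parts of $C$ lie in $\Omega$, so for large $m$ the segment $[x_m,y_m]$ contains a chord $C_m$ whose ends tend to $x$ and $y$. The length and the sines of $C_m$ converge to those of $C$. By Fatou's lemma, $k_p(C)\le\liminf k_p(C_m)\le K_p(\Omega)$.
\end{proof}

\begin{corollary}\label{cor:classification}
Let $\Omega\subset\R^2$ be a bounded $C^1$ domain.
\begin{enumerate}
\item For $1<p<2$, $K_p(\Omega)<\infty$ if and only if $\ell\le M\max\{a,b\}^{p-1}$ for some $M$ and all chords.
\item $K_2(\Omega)<\infty$ if and only if $\Omega$ is uniformly convex.
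\item For $p>2$, $K_p(\Omega)=\infty$.
\item If $\partial\Omega$ is $C^3$ and $3/2<p<2$, then $K_p(\Omega)<\infty$ if and only if $\Omega$ is uniformly convex or is an annulus with $\Omega_+$ uniformly convex.
\end{enumerate}
\end{corollary}

\begin{proof}
Taking $\alpha=\beta$, we get for every $p$
\begin{equation}\label{lower}
k_p(C)\ge\frac\ell2\int_0^1\big((1-s)a+sb\big)^{1-p}\dd s\ge\frac\ell2\max\{a,b\}^{1-p}.
\end{equation}
For $p<2$, dropping one term in the integrand gives $k_p(C)\le\ell\max\{a,b\}^{1-p}/(2-p)$. This proves (1). On a uniformly convex domain, \eqref{uc} holds at both ends of every chord, so $K_p(\Omega)\le2R$ for $p\le2$.

Let $p\ge2$ and $K=K_p(\Omega)<\infty$. The integral in \eqref{lower} diverges if $a=0$ or $b=0$, so no chord has a tangent end. We claim that $\Omega$ is convex. If not, there is $x_0\in\Omega$ for which the open set $\{z:[x_0,z]\subset\Omega\}$ is a proper subset of $\Omega$. By connectedness it has a boundary point $y_0\in\Omega$. The segment $[x_0,y_0]$ lies in $\overline\Omega$ and touches $\partial\Omega$. Its first contact point is a tangent end of a chord, a contradiction.

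Next, $\partial\Omega$ contains no segment. Otherwise the chords joining points just beyond the ends of a maximal segment would have $a,b\to0$ and length bounded below, against \eqref{lower}. So every boundary arc spans a chord. If the arc has small length $\sigma$ and the tangent turns by $\theta$ along it, then $\ell\ge\sigma/2$ and $a,b\le\theta$. By \eqref{lower},
$$\sigma\le4K\theta^{p-1}.$$
For $p=2$, additivity extends this to all arcs, so $\Omega$ is uniformly convex with radius $4K$. For $p>2$, divide $\partial\Omega$ into $N$ equal arcs. Then $2\pi\ge N\big(\Hh(\partial\Omega)/(4KN)\big)^{1/(p-1)}$, which is false for large $N$. This proves (2) and (3).

In (4), sufficiency follows from the above and Theorem \ref{thm:annulus}. Suppose that $K_p(\Omega)<\infty$, and let $\kappa$ be the curvature of $\partial\Omega$ with respect to the inner normal. Assume that on some component $\kappa$ is positive somewhere but not everywhere. Then there is an open arc on which $\kappa>0$ and which starts at a zero of $\kappa$. Since $\kappa$ is Lipschitz, its initial piece of length $\delta$ spans a chord with $\ell\ge\delta/2$ and $a,b=O(\delta^2)$. By \eqref{lower}, $K_p(\Omega)\ge c\,\delta^{3-2p}\to\infty$, a contradiction.

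So on each component either $\kappa>0$ or $\kappa\le0$. The total curvature is $2\pi$ on the outer curve and $-2\pi$ on the others. Hence the outer curve bounds a uniformly convex set and the holes are convex. If there were two holes, the convex hull argument in Step 5 of the proof of Theorem \ref{thm:holes} would give a chord with $a=b=0$. So there is at most one.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We end with two examples and a description of what has not been proved. The first example evaluates the formula of Theorem \ref{thm:constant}.

\begin{example}
On the disc of radius $R$ we have $a=b=\ell/(2R)$. By convexity of $\rho\mapsto\rho^{1-p}$, the supremum defining $k_p(C)$ is attained at $\alpha=\beta$, so $k_p(C)=Ra^{2-p}$. Thus the best constant in the estimate of \cite{DS} on the disc is $K_p=R$ for all $1<p\le2$.
\end{example}

The second example shows that on general Lipschitz domains there may be no Sobolev regularity at all, even for Lipschitz data.

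\begin{example}
Let $\Omega$ be the polygon obtained from $(-2,2)\times(-1,1)$ by removing the set $\{|z_1|\le1,\ z_2\le(|z_1|-1)/2\}$. It has reflex corners at $P_\pm=(\pm1,0)$. In the squares $Q_\pm=\Omega\cap\{\pm z_1>1,\ z_2<0\}$, let $\theta$ be the angle between $z-P_\pm$ and $-e_2$. Put $u=2\theta/\pi$ in $Q_\pm$, $u=1$ in $\Omega\cap\{z_2\ge0\}$, and $u=0$ in the remaining triangle.

The trace of $u$ is Lipschitz; it vanishes near $P_\pm$. Let $\phi=\pm(1+|z-P_\pm|)$ in $Q_\pm$ and $\phi=z_1$ elsewhere. Lemma \ref{lem:calibration} with $X=\nabla\phi$ shows that $u$ is a least gradient function. It jumps across the chord $(P_-,P_+)$, so $u\notin W^{1,1}(\Omega)$.
\end{example}

\begin{remark}
Three questions are not settled here. First, we have no criterion like Theorem \ref{thm:constant} for domains with reflex corners, around which level lines can bend as in the last example. Second, Theorem \ref{thm:constant} concerns the validity of an estimate. We obtained individual solutions outside the relevant Sobolev space only in the settings of Proposition \ref{prop:sharp}, Theorem \ref{thm:holes} and the last example. Third, all the arguments use that level lines are straight. We do not know whether \eqref{implication} holds for $p<2$ on a spherical shell in dimension three or more.
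\end{remark}

\end{document}
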